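\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AI}{A_\infty}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title{Finite group actions on exact Fukaya categories by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cho and Hong that a finite group acting on an exact symplectic manifold acts strictly on the Fukaya category of invariant Lagrangian branes with a fixed spin profile. No perturbation datum is chosen equivariantly. We start from the ordinary Fukaya category, use its independence of choices to attach an automorphism to each group element, and then find equivariant operations by an elementary averaging argument. The proof works over any field in which the order of the group is invertible.
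\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
A finite group $G$ of symmetries of a symplectic manifold ought to act on its Fukaya category, and such an action is the first step towards the Fukaya category of the quotient orbifold. There are two obstacles. The signs of Floer theory depend on spin structures, to which the action need not lift. Also, the operations depend on generic perturbations, which in general cannot be taken $G$-invariant.

For exact symplectic manifolds, Seidel treated involutions in \cite{Se1}, and actions which are free on the set of objects in \cite{Se2}. The general case is due to Cho and Hong \cite{CH}. They attach to an invariant Lagrangian with an invariant spin structure a class in $H^2(G;\Z/2)$, its {\em spin profile}. For each $s\in H^2(G;\Z/2)$ they construct an equivariant Fukaya category whose objects are the {\em $s$-equivariant branes}, that is, invariant graded exact Lagrangians of spin profile $s$ with equivariant flat bundles (Definition \ref{def:brane}). We give a simpler proof of their result \cite[Theorem 1.1]{CH}, in the following form.

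\begin{theorem}[see Section \ref{sec:main}]\label{thm:main}
Let $G$ be a finite group acting on an exact symplectic manifold $(M,\omega)$, let $s\in H^2(G;\Z/2)$, and let $R$ be a field in which $|G|$ is invertible. Let $\FF$ be the Fukaya category of $s$-equivariant branes over $R$, defined with arbitrary regular Floer and perturbation data.
\begin{enumerate}
\item $G$ acts canonically on each $HF^*(L_0,L_1)$, and this action lifts to a linear action on the complex $CF^*(L_0,L_1)$.
\item For any choice of these lifts, there are $\AI$-operations
$$m_k:CF^*(L_0,L_1)\times\cdots\times CF^*(L_{k-1},L_k)\to CF^*(L_0,L_k),\qquad k\geq1,$$
such that $m_1$ is the Floer differential and
\begin{equation}\label{eq:equiv}
m_k(gx_1,\dots,gx_k)=g\,m_k(x_1,\dots,x_k)\qquad\text{for all }g\in G.
\end{equation}
The resulting $\AI$-category is isomorphic to $\FF$, by an $\AI$-functor which fixes the objects and has the identity as its linear term.
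\end{enumerate}
\end{theorem}

This is the {\em $s$-equivariant Fukaya category}. By \eqref{eq:equiv}, its invariant morphisms form an $\AI$-category, the {\em $s$-orbifolded Fukaya category}. In Section \ref{sec:unique} we check that the construction is independent of choices and agrees with that of \cite{CH}. Cho and Hong also prove a separate theorem about Floer bimodules on closed symplectic manifolds, which we do not address.

\subsection{Equivariant transversality}
The proof in \cite[Section 6]{CH} replaces every brane by $|G|$ labelled copies, and makes an equivariant choice of perturbation data for the copies. It then constructs an equivariant functor from the cohomology of this auxiliary category to the Donaldson--Fukaya category. Finally it appeals to an equivariant lifting lemma \cite[Lemma 4.3]{Se2} to return to the original objects. Free actions on objects are used for the same purpose in \cite[Appendix B]{Sh} and \cite[Section 6]{AS}. For the Floer complex of a pair, one can instead use homotopy coherent diagrams \cite{HLS} or Kuranishi structures \cite{BH}.

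We use none of these devices. Our input from Floer theory is the ordinary Fukaya category and its independence of choices, as found in \cite{Se1}. The cancellation of signs for equal spin profiles is Cho and Hong's observation, and we repeat its short proof.

\subsection{Averaging}
Each $g\in G$ carries the Fukaya category for one choice of data to the Fukaya category for another choice. Independence of choices therefore gives an $\AI$-automorphism $F_g$ of $\FF$. These automorphisms need not be linear or satisfy the group law, and we never construct homotopies between $F_gF_h$ and $F_{gh}$. The point of this paper is that their mere existence suffices (Proposition \ref{prop:avg}). The operations cannot be averaged, because the $\AI$-relations are quadratic. However, the lowest nonlinear term of a change of coordinates is additive under composition, and it can be averaged.

The induction which does this combines two classical arguments: the averaging of a factor set in the Schur--Zassenhaus theorem \cite[Section 6.6]{W}, and the linearization of group actions due to Cartan and Bochner \cite{Bo}. The principle that a homotopy action can be made strict once $|G|$ is inverted goes back to Cooke \cite{Co}. Related statements are given by Smith Zbarsky for $\AI$-algebras \cite[Theorem 6.7]{SZ} and by Seidel for $\AI$-modules \cite[Section 8]{Se3}. The uniqueness argument of Section \ref{sec:unique} is close to the retraction argument of \cite[Section 1]{CPRW}.

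\subsection*{Notations and Conventions}
Throughout, $G$ is finite and $|G|$ is invertible in the field $R$. Actions on graded vector spaces preserve degrees, and tensor products of maps follow the Koszul sign rule. For a real line $o$, we write $|o|_R$ for the $R$-vector space spanned by its two orientations, modulo their sum. All $\AI$-functors are the identity on objects, unless stated otherwise.

\section{Averaging of formal diffeomorphisms}\label{sec:alg}
This section is purely algebraic. We show that an $\AI$-structure can be made $G$-equivariant as soon as each element of $G$, taken separately, extends to an automorphism.

\subsection{Bar complexes}
Fix a set of objects and graded vector spaces $C(X,Y)$. Let
$$T_k=\bigoplus_{X_0,\dots,X_k}C(X_0,X_1)[1]\otimes\cdots\otimes C(X_{k-1},X_k)[1]$$
be the space of words of length $k$, and put $T=\bigoplus_{k\geq1}T_k$ and $T_{<n}=\bigoplus_{1\le k<n}T_k$. All maps on $T$ will preserve the first and last object of a word. The coproduct
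$$\Delta(x_1\cdots x_k)=\sum_{0<i<k}(x_1\cdots x_i)\otimes(x_{i+1}\cdots x_k)$$
has kernel $T_1$. Let $\pr:T\to T_1$ be the projection. A coalgebra map $F:T\to T$ is determined by $\pr\circ F$, which may be any map of degree zero. It preserves each $T_{<n}$, and it is invertible if its {\em linear term} $F|_{T_1}$ is. An $\AI$-structure $\{m_k\}$ is a coderivation $d$ of degree one with $d^2=0$, and an $\AI$-functor from $d$ to $d'$ is a coalgebra map with $Fd=d'F$.

For $n\geq2$, let $U_n$ be the group of coalgebra automorphisms which are the identity on $T_{<n}$. If $u\in U_n$, then $u-1$ strictly lowers the length of words and sends $T_n$ to $T_1$. We call
$$\sigma(u)=(u-1)|_{T_n}$$
the {\em leading term} of $u$. It defines a surjective homomorphism from $U_n$ to the additive group of degree zero maps $T_n\to T_1$, with kernel $U_{n+1}$.

\begin{lemma}\label{lem:root}
If $a\in U_n$ commutes with $d$, then there is $b\in U_n$ which commutes with $d$ and has $\sigma(b)=\sigma(a)/|G|$.
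\end{lemma}
\begin{proof}
In characteristic $\ell>0$, take $b=a^t$ with $t|G|\equiv1\pmod\ell$. In characteristic zero, put
$$a^t=\sum_{j\geq0}\binom tj(a-1)^j,\qquad t\in R.$$
The sum is finite on each word. The map $a^t$ commutes with $d$, is the identity on $T_{<n}$, and equals $1+t\sigma(a)$ on $T_n$. On each word, the equation $\Delta a^t=(a^t\otimes a^t)\Delta$ is polynomial in $t$. It holds for positive integers, hence for all $t$. Take $t=1/|G|$.
\end{proof}

\subsection{The averaging argument}
Suppose that $G$ acts linearly on each $C(X,Y)$, and hence on $T$, letter by letter. Equation \eqref{eq:equiv} says that $d$ commutes with $G$. For $f:T_n\to T_1$ we write $g\cdot f=gfg^{-1}$, so that $\sigma(gug^{-1})=g\cdot\sigma(u)$ for $u\in U_n$.

\begin{prop}\label{prop:avg}
Suppose that every $g\in G$ is the linear term of a coalgebra map commuting with $d$. Then there is $v\in U_2$ such that $vdv^{-1}$ commutes with $G$.
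\end{prop}
\begin{proof}
Call $d$ {\em $n$-invariant} if for every $g$ there is $u_g\in U_n$ such that $F_g=u_gg$ commutes with $d$. The hypothesis says that $d$ is $2$-invariant. We claim that if $d$ is $n$-invariant, then $v_ndv_n^{-1}$ is $(n+1)$-invariant for some $v_n\in U_n$.

Put $f_g=\sigma(u_g)$ and $\varphi=\frac1{|G|}\sum_hf_h$. The element
$$F_gF_hF_{gh}^{-1}=u_g\,(gu_hg^{-1})\,u_{gh}^{-1}$$
lies in $U_n$, commutes with $d$, and has leading term $f_g+g\cdot f_h-f_{gh}$. Multiply these elements over $h\in G$, in any order, and apply Lemma \ref{lem:root}. We obtain $a_g\in U_n$, commuting with $d$, with
$$\sigma(a_g)=f_g+g\cdot\varphi-\varphi.$$
Choose $v_n\in U_n$ with $\sigma(v_n)=-\varphi$. Then $v_na_g^{-1}F_gv_n^{-1}$ commutes with $v_ndv_n^{-1}$. It equals $u_g'g$, where $u_g'=v_na_g^{-1}u_g(gv_n^{-1}g^{-1})\in U_n$, and
$$\sigma(u_g')=-\varphi-(f_g+g\cdot\varphi-\varphi)+f_g+g\cdot\varphi=0.$$
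So $u'_g\in U_{n+1}$, which proves the claim.

Apply the claim for $n=2,3,\dots$ in turn. Since $v_j$ is the identity on $T_{<n}$ for $j\geq n$, the product $v=\cdots v_4v_3v_2$ is a well-defined element of $U_2$. On $T_{<n}$, the map $vdv^{-1}$ agrees with an $n$-invariant differential, and so it commutes with $G$ there. This holds for every $n$.
\end{proof}

\subsection{Changing the linear term}
Floer theory will determine the linear terms of our functors only on cohomology. This is enough, by the following standard lemma (see \cite[Section (1h)]{Se1}).

\begin{lemma}\label{lem:htpy}
Let $F$ be an $\AI$-functor from $d$ to itself, and let $f:T_1\to T_1$ be a chain map which agrees with the linear term of $F$ on cohomology. Then $f$ is the linear term of an $\AI$-functor from $d$ to itself.
\end{lemma}
\begin{proof}
As $R$ is a field, $f-F|_{T_1}=d\tau+\tau d$ for some $\tau:T_1\to T_1$ of degree $-1$. Given a coalgebra map $F'$, put
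$$K(x_1\cdots x_k)=\sum_{i=1}^k\pm F(x_1\cdots x_{i-1})\,\tau(x_i)\,F'(x_{i+1}\cdots x_k),$$
with Koszul signs and with empty factors omitted. Then $\Delta K=(F\otimes K+K\otimes F')\Delta$. On $T_k$, the map $K$ involves only $F'|_{T_{<k}}$. Hence the equation
$$\pr\circ F'=\pr\circ(F+dK+Kd)$$
defines $F'$ recursively, and its linear term is $f$. Let $E=F'-F-dK-Kd$. We have $\pr\circ E=0$ and $dF'-F'd=dE-Ed$. Expanding with $\Delta d=(d\otimes1+1\otimes d)\Delta$ gives
$$\Delta E=\big(F\otimes E+E\otimes F'+K\otimes(dE-Ed)\big)\Delta.$$
If $E$ vanishes on $T_{<k}$, it follows that $E(T_k)\subset\ker\Delta\cap\ker\pr=0$. By induction $E=0$, so $F'$ commutes with $d$.
\end{proof}

\section{Orientation spaces and spin profiles}\label{sec:floer}
In this section we state the facts about the ordinary Fukaya category which will be used, and define equivariant branes. As in \cite[Section 6]{CH}, we work in the setting of \cite{Se1}. Thus $M$ carries a compatible almost complex structure $J_M$, for which its boundary is convex, and a quadratic volume form $\eta^2$. The group $G$ preserves $\omega$, $J_M$ and $\eta^2$.

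\subsection{Exact Fukaya categories}
A {\em brane} is a closed oriented exact Lagrangian submanifold $L$ in the interior of $M$, with a grading, a spin structure $P$, and a local system $V$ of finite-dimensional $R$-vector spaces. Fix a set of branes and a consistent choice of strip-like ends. A {\em choice of data} $p$ consists of a regular Floer datum for each pair of branes, together with consistent regular perturbation data for longer sequences. It defines an $\AI$-category $\FF_p$ \cite[Sections 9 and 12]{Se1}, with morphism spaces
$$CF_p^*(L_0,L_1)=\bigoplus_y|o(y)|_R\otimes\Hom(V_{0,y(0)},V_{1,y(1)}).$$
Here $y$ runs over the Hamiltonian chords from $L_0$ to $L_1$, and $o(y)$ is the orientation space of $y$. The local systems enter only by weighting each polygon with parallel transport along its boundary.

The line $o(y)$ is the determinant line of a Cauchy--Riemann operator on a half-plane. Its boundary condition is a path of Lagrangian subspaces joining the two branes, and the path carries a pin structure whose ends are identified with those induced by $P_0$ and $P_1$. Up to isomorphism there are two such pin structures with identifications, and passing from one to the other changes $o(y)$ by a sign \cite[Section 11]{Se1}. Multiplying either identification by $-1$ exchanges the two. Hence
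\begin{equation}\label{eq:sign}
\text{the automorphism $(-1)^{\epsilon_0}$ of $P_0$ and $(-1)^{\epsilon_1}$ of $P_1$ acts on $o(y)$ by $(-1)^{\epsilon_0+\epsilon_1}$.}
\end{equation}

We also need the independence of choices, which involves no group action.

\begin{theorem}[{\cite[Section (10a)]{Se1}}]\label{thm:inv}
For choices of data $p,q,r$, the continuation isomorphisms $\kappa_{q,p}:HF_p^*(L_0,L_1)\to HF_q^*(L_0,L_1)$ satisfy $\kappa_{r,q}\kappa_{q,p}=\kappa_{r,p}$. There is an $\AI$-functor $\FF_p\to\FF_q$, the identity on objects, which induces $\kappa_{q,p}$ on cohomology.
\end{theorem}

\begin{remark}\upshape
We recall one way to obtain the functor in exactly this form, with or without local systems. Extend $p$ and $q$ to data for two copies $L',L''$ of each brane. The units of Floer cohomology give cocycles $e_L\in CF^0(L',L'')$ which are invertible in cohomology, and $\kappa_{q,p}$ is conjugation by their classes. Among the morphisms between the twisted complexes $\operatorname{Cone}(e_L)$, those with no component from a second copy to a first copy form an $\AI$-category. Its two diagonal projections are strict functors to $\FF_p$ and $\FF_q$. They are quasi-isomorphisms, since their kernels are cones of multiplication by some $e_L$. Now invert the first one, using the fact that an $\AI$-quasi-isomorphism has a homotopy inverse \cite[Corollary 1.14]{Se1}. For a direct geometric construction of continuation functors, see \cite{Sy}.
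\end{remark}

\subsection{Spin profiles}
Suppose that $G$ preserves $L$, its orientation, its grading, and the isomorphism class of $P$. Then each $g$ lifts to a bundle map $\tilde g:P\to P$, and
\begin{equation}\label{eq:cocycle}
\tilde g\,\tilde h=(-1)^{c(g,h)}\,\widetilde{gh}.
\end{equation}
If $L$ is disconnected, we require, as in \cite[Section 5]{CH}, that the lifts be chosen so that this sign is the same on all components. By associativity $c$ is a $2$-cocycle, and its class in $H^2(G;\Z/2)$ is the {\em spin profile}. Multiplying the lifts by signs changes $c$ by an arbitrary coboundary. We may therefore fix one cocycle $c$ representing $s$, and use it for all branes of profile $s$.

\begin{definition}\label{def:brane}
An {\em $s$-equivariant brane} is a brane as above, with lifts $\tilde g$ satisfying \eqref{eq:cocycle} for the fixed cocycle $c$, and with an action of $G$ on the local system $V$ covering the action on $L$.
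\end{definition}

\section{Equivariant Fukaya categories}\label{sec:main}
We now prove Theorem \ref{thm:main}. From here on the objects are $s$-equivariant branes. Each $g\in G$ preserves $J_M$ and every object, so pushing forward a choice of data $p$ by $g$ gives another choice of data $gp$. We have $g(hp)=(gh)p$, but in general $gp\neq p$.

\begin{lemma}\label{lem:push}
There are strict isomorphisms $g_*:\FF_p\to\FF_{gp}$ such that $g_*h_*=(gh)_*$ and, on cohomology, $g_*\kappa_{q,p}=\kappa_{gq,gp}\,g_*$.
\end{lemma}
\begin{proof}
Composition with $g$ is a bijection from the chords, polygons and continuation strips for given data to those for the pushed-forward data. The derivative of $g$ identifies their linearized operators and preserves gradings. The lifts $\tilde g$ and the actions on the local systems identify the remaining brane data along their boundaries. Orientation spaces, signs and holonomies are constructed from these data alone. So we obtain isomorphisms $g_*:CF_p^*(L_0,L_1)\to CF^*_{gp}(L_0,L_1)$ which commute with all operations and with continuation.

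The identifications used for $g_*h_*$ and for $(gh)_*$ differ only by the automorphism $(-1)^{c(g,h)}$ of both $P_0$ and $P_1$. By \eqref{eq:sign}, this acts trivially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\FF=\FF_p$, and put $\rho_p(g)=\kappa_{p,gp}\,g_*$ on $HF_p^*(L_0,L_1)$. These invertible maps form an action, because
$$\rho_p(g)\rho_p(h)=\kappa_{p,gp}\,g_*\,\kappa_{p,hp}\,h_*=\kappa_{p,gp}\,\kappa_{gp,ghp}\,(gh)_*=\rho_p(gh).$$
The action is canonical, since $\kappa_{q,p}\rho_p(g)=\kappa_{q,gp}\,g_*=\rho_q(g)\kappa_{q,p}$. To lift it, split the complex $CF_p^*(L_0,L_1)$ as the sum of its cohomology and an acyclic subcomplex. Let $G$ act by $\rho_p$ on the first summand and trivially on the second. This proves (1).

Now take any lifts, and let $d$ be the bar differential of $\FF_p$. For each $g$, the composition
$$\FF_p\xrightarrow{\ g_*\ }\FF_{gp}\longrightarrow\FF_p$$
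of $g_*$ with the functor of Theorem \ref{thm:inv} induces $\rho_p(g)$ on cohomology. By Lemma \ref{lem:htpy}, the action of $g$ on the Floer complexes is the linear term of an $\AI$-functor from $d$ to itself. Proposition \ref{prop:avg} gives $v\in U_2$ such that $vdv^{-1}$ commutes with $G$. Let $m_k$ be the components of $vdv^{-1}$. They satisfy the $\AI$-relations and \eqref{eq:equiv}, and $v$ is the required isomorphism. Its linear term is the identity, so $m_1$ is the Floer differential. This proves (2).
\end{proof}

\begin{remark}\upshape
If the Floer datum of a pair happens to be $G$-invariant, then the geometric action $g_*$ on $CF_p^*(L_0,L_1)$ is one of the lifts allowed in (2). The perturbation data for higher operations may still be arbitrary. Orientations of the Lagrangians played no role in the proof, which applies equally to pin structures and to orientation reversing actions.
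\end{remark}

\section{Independence of choices}\label{sec:unique}
The proof of Theorem \ref{thm:main} is complete. In this section we use Lemma \ref{lem:root} once more, to compare different equivariant models.

\begin{prop}\label{prop:unique}
Let $\mathcal A$ and $\mathcal B$ be $\AI$-categories with the same objects, and with $G$-actions on their morphism spaces satisfying \eqref{eq:equiv}. Suppose that an $\AI$-functor $\mathcal A\to\mathcal B$ induces a $G$-equivariant isomorphism on cohomology. Then this isomorphism is induced by an $\AI$-functor commuting with $G$.
\end{prop}
\begin{proof}
By Maschke's theorem, each morphism complex splits equivariantly into its cohomology and a summand with an equivariant contraction. The perturbation lemma \cite[Proposition 1.12]{Se1} gives minimal models, and quasi-isomorphisms in both directions, by formulas in these splittings and the operations. They are therefore equivariant, and we may assume that $m_1=0$ in both categories. After identifying the morphism spaces by the linear term, the functor is an element $u\in U_2$ with $ud=d'u$, where $d$ and $d'$ commute with $G$.

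The elements $z_g=u^{-1}gug^{-1}$ commute with $d$ and satisfy $z_{gh}=z_g(gz_hg^{-1})$. Suppose that they all lie in $U_n$, as they do for $n=2$. Taking leading terms and averaging over $h$ gives
$$\varphi=\sigma(z_g)+g\cdot\varphi,\qquad\text{where }\varphi=\frac1{|G|}\sum_h\sigma(z_h).$$
Lemma \ref{lem:root}, applied to $\prod_hz_h$, gives $a_n\in U_n$ commuting with $d$, with $\sigma(a_n)=\varphi$. Replacing $u$ by $ua_n$ replaces $z_g$ by $a_n^{-1}z_g(ga_ng^{-1})$, whose leading term is zero. So the new $z_g$ lie in $U_{n+1}$. The product $ua_2a_3\cdots$ stabilizes on each $T_{<n}$, and it is the desired functor.
\end{proof}

\begin{corollary}
Up to $G$-equivariant quasi-isomorphism, the category of Theorem \ref{thm:main} does not depend on $p$, on the lifts in (1), or on $v$. It is equivariantly quasi-isomorphic to the category of \cite{CH}, defined with the same lifts $\tilde g$.
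\end{corollary}
\begin{proof}
The first statement follows from Theorem \ref{thm:inv} and Proposition \ref{prop:unique}, since $\kappa_{q,p}$ is equivariant. The category of \cite[Section 6]{CH} has cohomology $HF^*$ with the action $\rho$, and comes with a quasi-equivalence from the category of labelled copies. Restricting to the copies labelled by $1\in G$ gives a functor from some $\FF_p$ which induces the identity of $HF^*$. So Proposition \ref{prop:unique} applies again.
\end{proof}

\bibliographystyle{amsalpha}
\begin{thebibliography}{CPRW}
\bibitem[AS]{AS} D. Auroux and I. Smith,
{\em Fukaya categories of surfaces, spherical objects, and mapping class groups,}
Forum Math. Sigma 9 (2021); arXiv:2006.09689.

\bibitem[BH]{BH} E. Bao and K. Honda,
{\em Equivariant Lagrangian Floer cohomology via semi-global Kuranishi structures,}
Algebr. Geom. Topol. 21 (2021); arXiv:1812.09796.

\bibitem[Bo]{Bo} S. Bochner,
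{\em Compact groups of differentiable transformations,}
Ann. of Math. 46 (1945), 372--381.

\bibitem[CPRW]{CPRW} R. Campos, D. Petersen, D. Robert-Nicoud and F. Wierstra,
{\em Lie, associative and commutative quasi-isomorphism,}
Acta Math. 233 (2024); arXiv:1904.03585.

\bibitem[CH]{CH} C.-H. Cho and H. Hong,
{\em Finite group actions on Lagrangian Floer theory,}
J. Symplectic Geom. 15 (2017), 307--420; arXiv:1307.4573.

\bibitem[Co]{Co} G. Cooke,
{\em Replacing homotopy actions by topological actions,}
Trans. Amer. Math. Soc. 237 (1978), 391--406.

\bibitem[HLS]{HLS} K. Hendricks, R. Lipshitz and S. Sarkar,
{\em A flexible construction of equivariant Floer homology and applications,}
J. Topol. 9 (2016); arXiv:1510.02449.

\bibitem[Se1]{Se1} P. Seidel,
{\em Fukaya categories and Picard--Lefschetz theory,}
Zurich Lect. Adv. Math., European Mathematical Society, 2008.

\bibitem[Se2]{Se2} P. Seidel,
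{\em Homological mirror symmetry for the quartic surface,}
Mem. Amer. Math. Soc. 236 (2015), no. 1116; arXiv:math/0310414.

\bibitem[Se3]{Se3} P. Seidel,
{\em Lagrangian homology spheres in $(A_m)$ Milnor fibres via $\mathbb{C}^*$-equivariant $A_\infty$-modules,}
Geom. Topol. 16 (2012), 2343--2389.

\bibitem[Sh]{Sh} N. Sheridan,
{\em Versality of the relative Fukaya category,}
Geom. Topol. 24 (2020); arXiv:1709.07874.

\bibitem[SZ]{SZ} E. Smith Zbarsky,
{\em Families of $A_\infty$ algebras and homotopy group actions,}
arXiv:0905.4768.

\bibitem[Sy]{Sy} Z. Sylvan,
{\em On partially wrapped Fukaya categories,}
J. Topol. 12 (2019), 372--441.

\bibitem[W]{W} C. A. Weibel,
{\em An introduction to homological algebra,}
Cambridge Stud. Adv. Math. 38, Cambridge University Press, 1994.
\end{thebibliography}

\end{document}
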